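\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SO}{\ensuremath{\mathsf{SO(3)}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Per}{\mathcal{P}}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}

\title{Global Exponential Attitude Tracking Controls on $\SO$\\ without Gyros or a Known Inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
This paper constructs a hybrid attitude tracking controller that uses attitude measurements only. It requires no bound on the inertia matrix, no bound on the fixed disturbance, and no excitation of the desired trajectory. First, a feedback that accumulates small attitude increments is shown to give global exponential stability, at any prescribed rate, when a model is available. It is then combined with calibrations triggered by the tracking error. For every rigid body and every initial condition, the error is bounded, linearly in the initial errors, by a decaying exponential and one exponential transient that may be delayed. The bound is robust to small measurement noise of unknown size. If the inertia is known there is no delay, and the tracking and disturbance estimation errors are globally exponentially stable. Finally, the delay is shown to be unavoidable. It can be removed for exact measurements, but every causal controller that removes it is driven to arbitrarily large errors by arbitrarily small noise.
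\end{abstract}

\section{Introduction}

No continuous time-invariant feedback stabilizes an attitude globally~\cite{BB}, and hybrid feedback is the standard way around this obstruction~\cite{MST,MT}. Lee~\cite[Proposition 5]{Lee} gave a hybrid tracking controller for which the tracking errors and the error in estimating a fixed disturbance are globally exponentially stable. It uses the exact inertia matrix and the angular velocity, and it assumes that the disturbance is below a bound determined by the gains. Other hybrid designs with exponential stability, also for a known inertia, appear in~\cite{BAT17,WT}.

The angular velocity can be replaced by a passive filter of the attitude~\cite{LW,Tay}. Hybrid versions give global asymptotic stability~\cite{MST,BAT18}, semi-global exponential stability~\cite{WT}, or finite-time convergence~\cite{GV}. Exponentially convergent velocity observers are also available~\cite{BAT16,Sar}. For tracking, these results need the inertia matrix.

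For an unknown inertia and a measured angular velocity, adaptive control gives asymptotic tracking~\cite{SFCB}, and exponential tracking under an interval excitation assumption~\cite{SHLSY}. With attitude measurements only, asymptotic tracking is obtained in~\cite{CDQK}. For general nonlinear systems with full state measurements, event-triggered least squares removes excitation assumptions from regulation problems~\cite{KK,KKK}. To our knowledge, no earlier result gives global exponential attitude tracking when neither the angular velocity nor the inertia is available.

This paper treats that case, with a fixed disturbance of arbitrary size. Let $z$ be the tracking error, and let $z_0$ and $D_0$ be the initial tracking and parameter errors. The estimate one would most like is
\begin{align}
z(t)\le C(z_0+D_0)\exp(-\gamma t),\label{eq:ideal}
\end{align}
with a prescribed rate $\gamma$ and a constant $C$ that does not depend on the initial state, the disturbance, or the choice of the desired trajectory within a bounded class. We prove that one controller achieves, for every rigid body,
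\begin{align}
z(t)\le C\big(z_0\exp(-\gamma t)+D_0\exp(-\gamma|t-t^*|)\big)+C'\epsilon^{1/14}.\label{eq:main}
\end{align}
Here $t^*$ depends on the solution, and $\epsilon$ is a small noise level that the controller does not know. If the inertia is known, we recover \eqref{eq:ideal} up to the noise term, for the disturbance estimation error as well. This removes the gyro and the disturbance bound from the result of~\cite{Lee}. If the inertia is unknown, we show that \eqref{eq:ideal} is attainable for exact measurements, but by no controller that tolerates any positive noise level.

The construction has three main features. First, the damping torque is produced by accumulating small attitude increments, as in an incremental encoder. A torque that is bounded independently of the initial angular velocity can reduce the angular momentum only linearly in time, so it cannot give \eqref{eq:ideal}. The accumulated increments supply damping proportional to the speed. The underlying lead filter is that of~\cite{LW}, and the hysteresis and path lifting are those of~\cite{MST,MST13}.

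Second, the parameters are fitted to the attitude without differentiating it. The fit uses the inertial angular momentum, as in~\cite{Sal}, and treats its initial value as a parameter, as in~\cite{OBPA}. For torque-free motion, inertia estimation from attitude data is studied in~\cite{KP}. Our accuracy estimate needs no prior bound on the inertia, because the triangle inequalities for the principal moments bound the gyroscopic acceleration uniformly over all rigid bodies.

Third, the controller excites the body only in response to an observed error. Triggered identification is taken from~\cite{KK}, and error-dependent excitation from~\cite{CHW}; see also~\cite{OG}. We add the rule that a calibration may move the model no further than its own duration, unless it has full length. This prevents small noise from producing large errors.

Section~\ref{sec:PF} states the problem, and Section~\ref{sec:Given} develops the feedback for a given model. The main result, Proposition~\ref{prop:main}, is proved in Section~\ref{sec:Unknown}. Section~\ref{sec:Nec} shows that the delay $t^*$ cannot be removed.

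\section{Problem Formulation}\label{sec:PF}

\subsection{Attitude Dynamics}

Let $R\in\SO$ be the rotation from the body frame to the inertial frame, and let $\Omega\in\R^3$ be the angular velocity in the body frame. The motion obeys
\begin{align}
J\dot\Omega+\Omega\times J\Omega=u+\Delta+d(t),\qquad \dot R=R\hat\Omega,\label{eq:plant}
\end{align}
where $u$ is the control torque, $\Delta\in\R^3$ is a fixed disturbance, and $d$ is a measurable perturbation. We write $\hat xy=x\times y$, with inverse map $\vee$. The symbols $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ denote the Euclidean, operator and Frobenius norms. The standard basis of $\R^3$ is $b_1,b_2,b_3$, and the extreme eigenvalues of $J$ are $\lambda_m(J)$ and $\lambda_M(J)$.

The inertia $J$ belongs to the set $\mathcal J$ of symmetric positive definite matrices whose eigenvalues satisfy the triangle inequalities, with equality allowed. This is true of every rigid body whose mass does not lie on a line. In principal axes, each component of $J^{-1}(\Omega\times J\Omega)$ is a product of two components of $\Omega$ and a coefficient of modulus at most one. Hence, on any interval where $u$ is constant and $d=0$,
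\begin{align}
|\dot\Omega|\le|\Omega|^2+|J^{-1}(u+\Delta)|,\qquad |\ddot\Omega|\le2|\Omega||\dot\Omega|.\label{eq:phys}
\end{align}

\subsection{Attitude Tracking Problem}

The desired attitude satisfies $\dot R_d=\hat\omega_dR_d$, where $\omega_d$ is continuously differentiable and $|\omega_d|,|\dot\omega_d|\le B$. The tracking error is
\begin{align*}
z=\|R-R_d\|+|e_\Omega|,\qquad e_\Omega=\Omega-R^T\omega_d.
\end{align*}

The only measurement is $Y(t)=R(t)\tilde R(t)$, where $\tilde R$ is a continuous curve in $\SO$. The \textit{noise level} is at most $\epsilon\le1$ if $\|\tilde R(t)-I\|\le\epsilon$ and $|d(t)|\le\epsilon$ for all $t$. The data are \textit{exact} if $\epsilon=0$.

The controller is given $B$, a rate $\gamma>0$, and the current values of $R_d,\omega_d,\dot\omega_d$. It knows neither $\theta=(J,\Delta)$ nor $\epsilon$. It holds a \textit{model} $\bar\theta=(\bar J,\bar\Delta)\in\mathcal J\times\R^3$ with an arbitrary initial value. The model error is
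\begin{align*}
D=|\bar\theta-\theta|=\|\bar J-J\|+|\bar\Delta-\Delta|.
\end{align*}
We put $z_0=z(0)$ and $D_0=D(0)$. The other controller states are initialized as specified below.

Unless stated otherwise, $C$ denotes a positive constant that may change from line to line and depends only on $J$, $B$, $\gamma$ and a compact subset of $\mathcal J$ containing the model inertia. It never depends on $\Delta$, $\bar\Delta$, the initial state, or $\epsilon$.

\section{Attitude Tracking with a Given Model}\label{sec:Given}

In this section the model is constant. It need not be correct.

\subsection{Error Variables}

Define the attitude, velocity and momentum errors
\begin{align*}
E=R_d^TR,\qquad e=Ee_\Omega,\qquad p=EJe_\Omega.
\end{align*}
The feedforward torque and the excess torque are
\begin{align*}
u_f(R,\theta)=(R^T\omega_d)\times JR^T\omega_d+JR^T\dot\omega_d-\Delta,\qquad v=E\big(u+d-u_f(R,\theta)\big).
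\end{align*}
There are two opposite pairs $(q,r)\in\R\times\R^3$ with
\begin{align*}
E=I+q\hat r+\tfrac12\hat r^2,\qquad q^2+\tfrac14|r|^2=1,
\end{align*}
since $(q,r/2)$ is a unit quaternion of $E$. Choose one continuously in time, and let $\Psi=4(1-q)$. For a fixed $Q\in\SO$, define the increment of $E$ from $Q$ and its Jacobian by
\begin{align*}
x=\tfrac12(EQ^T-QE^T)^\vee,\qquad T=\tfrac12\big(\tr[EQ^T]I-EQ^T\big).
\end{align*}

\begin{prop}\label{prop:err}
The following hold along \eqref{eq:plant}.
\begin{itemize}
\item[(i)] $\dot E=\hat eE$, \ $\frac{d}{dt}\big(\frac12e\cdot p\big)=e\cdot v$, \ and \ $|\dot p-v|\le3\lambda_M(J)B|e|$.
\item[(ii)] $|r|=\|R-R_d\|$, \ $|\dot r|\le|e|$, \ and \ $\dot\Psi=r\cdot e$. If $q\ge-\frac23$, then $\frac12|r|^2\le\Psi\le3|r|^2$.
\item[(iii)] $\dot x=Te$ and $\|T\|\le1$. If $\|E-Q\|\le1$, then $\|T-I\|\le\frac12\|E-Q\|$.
\end{itemize}
\end{prop}
\begin{proof}
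The computations are in the Appendix.
\end{proof}

\subsection{Hybrid Control for Global Attitude Tracking}

The gains are determined by the model:
\begin{align*}
J_-=\tfrac12\lambda_m(\bar J),\quad J_+=2\lambda_M(\bar J),\quad \kappa=\frac{J_+}{J_-},\quad \delta=\frac1{2\sqrt\kappa},\quad L=\max\{B,\,2^{29}\kappa^2\gamma\}.
\end{align*}
A subscript $Y$ means that a quantity is computed from $Y$ in place of $R$. The feedback has states $\xi\in\R^3$ and $Q\in\SO$, and its flow is
\begin{align}
u=u_f(Y,\bar\theta)-J_+L^2E_Y^T\big(r_Y+T_Y^T\nu_Y\big),\qquad \nu_Y=\xi+x_Y,\qquad \dot\xi=-L\nu_Y,\qquad \dot Q=0.\label{eq:fb}
\end{align}
It starts with $Q=E_Y$, $\xi=0$ and $q_Y\ge0$. There are two kinds of jumps:
\begin{itemize}
\item[(a)] when $\|E_Y-Q\|$ reaches $\delta$, set $\xi^+=\xi+x_Y$ and $Q^+=E_Y$;
\item[(b)] when $q_Y$ reaches $-\frac12$, reverse the sign of $(q_Y,r_Y)$.
\end{itemize}
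Between jumps, $(q_Y,r_Y)$ is kept continuous by taking the pair nearer to the one stored at the last jump. Neither jump changes $\nu_Y$. Let $Z=z+|\nu_Y|$.

\begin{prop}\label{prop:fb}
There is $\epsilon_0>0$, depending on the same data as $C$, such that for $\epsilon\le\epsilon_0$ the closed-loop solution exists for all time, with finitely many jumps on each bounded interval. Moreover:
\begin{itemize}
\item[(i)] For $t_0\le t\le t_0+1$, \ $Z(t)\le C\big(Z(t_0)+(t-t_0)D+\epsilon\big)$.
\item[(ii)] If $J_-I\le J\le J_+I$, then for all $t\ge t_0$, \ $Z(t)\le CZ(t_0)\exp(-\gamma(t-t_0))+C(D+\epsilon)$.
\end{itemize}
\end{prop}

\begin{proof}
Assume $\epsilon\le\delta/4$. Let $(q,r)$ be the pair for $E$ nearer to $(q_Y,r_Y)$, and let $\nu=\xi+x$. Then $|q-q_Y|\le\epsilon$, $|r-r_Y|\le2\epsilon$ and $|\nu-\nu_Y|\le\epsilon$. In particular $q\ge-\frac23$. Also $\|E-Q\|\le2\delta$, so $\|T-I\|\le\delta$.

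Put $\tilde e=e/L$, $\tilde p=p/(J_+L)$ and $w^2=\tilde e\cdot\tilde p$. Let a prime denote $L^{-1}d/dt$. By Proposition~\ref{prop:err}, during flows
\begin{align*}
\big(\tfrac12w^2\big)'=\tilde e\cdot(-r-T^T\nu+d_1),\qquad
\tilde p'=-r-T^T\nu+d_0+d_1,\qquad
\nu'=-\nu+T\tilde e+d_2,
\end{align*}
where
\begin{align*}
|d_0|\le\frac{3\lambda_M(J)B}{J_+L}|\tilde e|,\qquad |d_1|\le C(D+\epsilon+\epsilon|\nu|),\qquad |d_2|\le\epsilon.
\end{align*}
The energy $\mathcal U=\frac12w^2+\Psi+\frac12|\nu|^2$ is bounded above and below by constant multiples of $(z+|\nu|)^2$, and
\begin{align}
\mathcal U'=-|\nu|^2+\tilde e\cdot d_1+\nu\cdot d_2.\label{eq:Udot}
\end{align}

At a jump (a), $\nu$ changes by at most $2\epsilon$, while $\|E-Q\|$ falls by at least $\delta-2\epsilon\ge\delta/2$. At a jump (b), $q\le-\frac38$, so $\Psi$ falls by at least $3$. Therefore $\sqrt{\mathcal U}+\mathcal W$ does not increase at jumps, where
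\begin{align*}
\mathcal W=4\epsilon\|E-Q\|/\delta\le8\epsilon.
\end{align*}
During flows $\mathcal W'\le C\epsilon\sqrt{\mathcal U}$. Here and below, derivatives of nonsmooth functions are upper Dini derivatives. By \eqref{eq:Udot},
\begin{align*}
\big(\sqrt{\mathcal U}+\mathcal W\big)'\le C\big(D+\epsilon+\epsilon\sqrt{\mathcal U}\big),
\end{align*}
and Gronwall's inequality gives (i). Thus $e$ is bounded on bounded intervals. Between two jumps of the same kind, $\int|e|$ is at least a fixed positive amount, so the jumps do not accumulate and the solution is global.

For (ii), let $g=\sqrt\kappa(1+3B/L)$. The hypothesis on $J$ gives
\begin{align*}
|\tilde p|\le w,\qquad |\tilde e|\le\sqrt\kappa\,w\le gw,\qquad |d_0|+|\tilde p|\le gw,\qquad
\tilde p\cdot T\tilde e\ge w^2-\delta\sqrt\kappa\,w^2=\tfrac12w^2.
\end{align*}
Let $\phi=\tilde p/\sqrt{1+|\tilde p|^2}$. Its Jacobian with respect to $\tilde p$ is symmetric, with eigenvalues between $\max\{0,1-\frac32|\tilde p|^2\}$ and $1$. Omit $d_1$ and $d_2$ for the moment. Using $|r|\le2$, we obtain
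\begin{align*}
(-\tilde p\cdot\nu)'&\le-\tfrac12w^2+gw|\nu|+|\nu|^2+|r||\nu|
\le-\tfrac14w^2+2g^2|\nu|^2+|r||\nu|,\\
(\phi\cdot r)'&\le-|r|^2+6w^2+|r||\nu|+gw|r|+gw^2
\le-\tfrac12|r|^2+|\nu|^2+8g^2w^2.
\end{align*}
With $\eta=2^{-6}g^{-2}$ and $|r||\nu|\le\frac\eta4|r|^2+\eta^{-1}|\nu|^2$, these give
\begin{align*}
(-\tilde p\cdot\nu+\eta\,\phi\cdot r)'\le-\tfrac18w^2-\tfrac\eta4|r|^2+67g^2|\nu|^2.
\end{align*}
Define the Lyapunov function
\begin{align*}
\mathcal V=\mathcal U+c(-\tilde p\cdot\nu+\eta\,\phi\cdot r),\qquad c=2^{-8}g^{-2}.
\end{align*}
Since $w|\nu|\le\mathcal U$ and $w|r|\le\mathcal U$, we have $\frac12\mathcal U\le\mathcal V\le2\mathcal U$. Still omitting $d_1$ and $d_2$,
\begin{align*}
\mathcal V'\le-\tfrac12|\nu|^2-\tfrac c8w^2-\tfrac{c\eta}4|r|^2\le-\tfrac{c\eta}{12}\,\mathcal U\le-2^{-19}g^{-4}\mathcal V.
\end{align*}
The omitted terms add at most $C(|d_1|+|d_2|)\sqrt{\mathcal V}$.

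At a jump (b), $\mathcal V$ changes by at most $-3+4c\eta<0$. Also, $\mathcal V$ is the sum of $\frac12|\nu-c\tilde p|^2$ and a nonnegative term independent of $\nu$, so $\sqrt{\mathcal V}$ increases by at most $2\epsilon$ at a jump (a). Hence $\sqrt{\mathcal V}+\mathcal W$ does not increase at jumps. For small $\epsilon_0$, during flows
\begin{align*}
\big(\sqrt{\mathcal V}+\mathcal W\big)'\le-2^{-21}g^{-4}\big(\sqrt{\mathcal V}+\mathcal W\big)+C(D+\epsilon).
\end{align*}
As $g\le4\sqrt\kappa$, the decay rate in the original time is $2^{-21}g^{-4}L\ge\gamma$. This proves (ii).
\end{proof}

In the semi-global estimates of~\cite{WT}, the constants depend on a compact set of initial conditions. Here they do not, and the admissible noise level does not either. The factor $2^{29}$ has not been optimized. Any $L>0$ gives (ii) with the positive rate $2^{-21}g^{-4}L$.

\section{Robust Attitude Tracking with Unknown Inertia and Disturbance}\label{sec:Unknown}

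We first describe an experiment that estimates $\theta$ from the attitude. We then give the logic that decides when to run it and whether to believe it.

\subsection{Calibration from Attitude Measurements}

A \textit{calibration} of duration $a\in(0,1]$ replaces the feedback by the torque $u=-\bar\Delta+b_k$ on the $k$-th quarter of its duration, where $b_4=0$. In this subsection, time is measured from its start.

A \textit{candidate} $\chi=(J_\chi,\Delta_\chi,p_\chi)\in\mathcal J\times\R^3\times\R^3$ consists of parameters $\theta_\chi=(J_\chi,\Delta_\chi)$ and an initial inertial angular momentum. For an attitude path $X$, it predicts the angular velocity
\begin{align*}
\Gamma_\chi[X](t)=J_\chi^{-1}X(t)^T\Big(p_\chi+\int_0^tX(u+\Delta_\chi)\Big).
\end{align*}
Define its residual, weight and cost by
\begin{align*}
F_\chi(t)&=Y(t)-Y(0)-\int_0^tY\,\Gamma_\chi[Y]^\wedge,\\
\ell_\chi&=1+3\|J_\chi^{-1}\|\big(|p_\chi|+|\Delta_\chi-\bar\Delta|+1\big),\\
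\mathcal F(\chi)&=\exp(2\ell_\chi)\Big(\frac1a\int_0^a\|F_\chi\|_F^2\Big)^{1/2}.
\end{align*}
The calibration returns $\theta_\chi$ for a minimizer $\chi$ of $\mathcal F$, chosen by any fixed rule. If there is no minimizer, it returns nothing.

The residual is linear in the $43$ entries of $(1,\,J_\chi^{-1},\,J_\chi^{-1}\otimes p_\chi,\,J_\chi^{-1}\otimes\Delta_\chi)$, with coefficients built from $Y$ and $u$ by products and integrals. So $\mathcal F$ is determined by a $43\times43$ Gram matrix, which finitely many integrators accumulate. The measurement is neither stored nor differentiated.

\begin{prop}\label{prop:cal}
For every $M>0$ there are $K\ge1$ and $\epsilon_0>0$, depending only on $J$ and $M$, with the following property. Suppose that $|\Omega(0)|\le M$, $|\bar\Delta-\Delta|\le M$, $\epsilon\le\epsilon_0$ and $a\ge\epsilon^{2/7}$. Then $\mathcal F$ has a minimizer, and every minimizer satisfies
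\begin{align*}
|\theta_\chi-\theta|\le K\epsilon^{2/7}.
\end{align*}
In particular, with exact data every calibration returns $\theta$.
\end{prop}

\begin{proof}
In this proof $C$ depends on $J$ and $M$ only. Let $(R_\chi,\Omega_\chi)$ be the motion of the body $\theta_\chi$ under the same torque $u$, with $d=0$, initial attitude $Y(0)$ and initial momentum $p_\chi$. Then $\Omega_\chi=\Gamma_\chi[R_\chi]$. Subtracting the integral equations for $Y$ and $R_\chi$, and using $a\le1$, gives
\begin{align*}
\|Y-R_\chi\|(t)\le\|F_\chi(t)\|+\ell_\chi\int_0^t\|Y-R_\chi\|.
\end{align*}
By Gronwall's inequality,
\begin{align}
\|Y-R_\chi\|(t)\le\|F_\chi(t)\|+\ell_\chi\exp(\ell_\chi)\int_0^a\|F_\chi\|.\label{eq:shoot}
\end{align}

The true candidate $\chi_0=(J,\Delta,R(0)J\Omega(0))$ has $\ell_{\chi_0}\le C$ and $|\Gamma_{\chi_0}[Y]-\Omega|\le C\epsilon$. Hence $\|F_{\chi_0}\|\le C\epsilon$, $\mathcal F(\chi_0)\le C\epsilon$ and $\|Y-R_{\chi_0}\|\le C\epsilon$. Let $\chi$ be any candidate with $\mathcal F(\chi)\le\mathcal F(\chi_0)$, and put $f=R_\chi-R_{\chi_0}$. By \eqref{eq:shoot} and the Cauchy--Schwarz inequality, on every interval $\mathcal I\subset[0,a]$ of length $s$,
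\begin{align}
\frac1s\int_{\mathcal I}\|f\|\le C\epsilon\Big(1+\sqrt{a/s}\,\exp(-2\ell_\chi)\Big).\label{eq:avg}
\end{align}
If $\epsilon=0$, then $f=0$, and we may pass to the last paragraph of the proof. Assume $\epsilon>0$.

The function $f$ is smooth on each closed quarter, with one-sided derivatives at the ends. Suppose $\mathcal I$ lies in one quarter. Taylor's formula and the equivalence of norms on quadratic polynomials give
\begin{align}
\sup_{\mathcal I}\big(\|f\|+s\|\dot f\|+s^2\|\ddot f\|\big)\le c_0\Big(\frac1s\int_{\mathcal I}\|f\|+s^3\sup_{\mathcal I}\|\dddot f\|\Big)\label{eq:interp}
\end{align}
with an absolute constant $c_0\ge1$.

We first bound the speed of the candidate. Let $N=\sup\max\{|\Omega_\chi|,|\dot\Omega_\chi|^{1/2}\}$ over $[0,a]$, and let $N_0$ be the same quantity for $\chi_0$. By \eqref{eq:phys}, $N\le\ell_\chi$ and $N_0\le C$. Differentiating $\dot R_\chi=R_\chi\hat\Omega_\chi$ and using \eqref{eq:phys} again, we find
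\begin{align*}
\|\dot R_\chi\|=|\Omega_\chi|,\qquad |\dot\Omega_\chi|\le\|\ddot R_\chi\|\le2N^2,\qquad \|\dddot R_\chi\|\le6N^3,
\end{align*}
and likewise for $\chi_0$.

Suppose $N>2N_0$. Take $s=\min\{a/4,\,1/(48c_0N)\}$, and let $\mathcal I$ contain a point at which $N$ is attained. At that point $\|\dot f\|\ge N/2$ or $\|\ddot f\|\ge N^2/2$, so the left side of \eqref{eq:interp} is at least $s^2N^2/2$. The term with $\dddot f$ contributes at most $12c_0s^3N^3\le s^2N^2/4$. Since $a/s\le C\ell_\chi$, the right side of \eqref{eq:avg} is at most $C\epsilon$. Therefore $s^2N^2\le C\epsilon$. For small $\epsilon_0$ this forces $s=a/4$, and then $N^2\le C\epsilon/a^2\le C$. Thus $N\le C$ in every case.

Now apply \eqref{eq:avg} and \eqref{eq:interp} with $s=\epsilon^{2/7}/4$. The right side of \eqref{eq:interp} is at most $C\epsilon^{6/7}$, so $f$, $\dot f$ and $\ddot f$ are bounded by $C\epsilon^{2/7}$ on every quarter. The same bound follows for $\Omega_\chi-\Omega_{\chi_0}$ and $\dot\Omega_\chi-\dot\Omega_{\chi_0}$.

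At the end of the $k$-th quarter, for $k=1,2,3$, the acceleration $\dot\Omega_\chi$ jumps by $J_\chi^{-1}(b_{k+1}-b_k)$. The three vectors $b_{k+1}-b_k$ form a basis. Hence $\|J_\chi^{-1}-J^{-1}\|\le C\epsilon^{2/7}$, and $\|J_\chi-J\|\le C\epsilon^{2/7}$ for small $\epsilon_0$. Subtracting the Euler equations of the two bodies gives $|\Delta_\chi-\Delta|\le C\epsilon^{2/7}$. The momentum $p_\chi=Y(0)J_\chi\Omega_\chi(0)$ is bounded as well. So the sublevel set $\{\mathcal F\le\mathcal F(\chi_0)\}$ lies in a compact set of candidates, and the continuous function $\mathcal F$ attains its minimum there.
\end{proof}

\subsection{Global Robust Attitude Tracking}

Divide time into the periods $\Per_j=[j,j+1)$, and let $\Lambda=2\exp(2\gamma)$. Besides the model, the controller stores a threshold $\sigma$ and a duration $a_j$. Initially $\sigma=0$ and $a_0=0$.

If $a_j>0$, the period $\Per_j$ begins with a calibration of duration $a_j$, during which we put $\nu_Y=0$. The feedback \eqref{eq:fb} acts at all other times, and it is restarted with the current model after each calibration. Thus $Z$ never jumps upward. The controller records the largest measured error,
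\begin{align*}
m_j=\sup_{\Per_j}\big(\|Y-R_d\|+|\nu_Y|\big),
\end{align*}
and applies two rules, in this order.
\begin{itemize}
\item[(S1)] A calibration is \textit{accepted} if it returns an estimate $\theta_\chi$ and either $a_j=1$ or $|\theta_\chi-\bar\theta|\le a_j$. At its end, $\bar\theta$ is then replaced by $\theta_\chi$, and $\sigma$ is set to $\Lambda\sqrt{a_j}$, or to $\infty$ if $a_j=1$. Any other calibration is \textit{rejected}.
\item[(S2)] At the end of $\Per_j$,
\begin{align*}
a_{j+1}=\begin{cases}
\min\{1,\max\{\Lambda a_j,m_j\}\}&\text{after a rejection in $\Per_j$},\\
\min\{1,m_j\}&\text{if there was no rejection and $m_j>\sigma$},\\
0&\text{otherwise}.
\end{cases}
\end{align*}
\end{itemize}
These rules have two immediate consequences:
\begin{itemize}
\item[(F1)] if a calibration has duration $a$, the next one has duration at least $\min\{1,\Lambda a\}$;
\item[(F2)] if $0<a_{j+1}<1$, then $m_j\le a_{j+1}$.
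\end{itemize}

The next proposition controls one period when the model may be wrong. Its second part bounds the unmeasured velocity error by the measured error.

\begin{prop}\label{prop:per}
Suppose that during $\Per_j$ the model inertia lies in a fixed compact subset of $\mathcal J$ and $D\le\bar D$. Let $\epsilon$ be small enough for Proposition~\ref{prop:fb}, and put $m=m_j+\epsilon$. There is $c_1\in(0,\frac12]$, depending on the same data as $C$, such that:
\begin{itemize}
\item[(i)] During a calibration of duration $a$ that starts at $t_0$, \ $Z\le C\big(Z(t_0)+a(1+D(t_0))\big)$. On the whole period, $Z\le C(Z(j)+a_j+\bar D+\epsilon)$.
\item[(ii)] If $m\le c_1$, then $Z\le C\big(m+a_j+\sqrt{m\bar D}\big)$ on $\Per_j$.
\item[(iii)] If $m\le c_1$, $j=0$ and $\bar J(0)=J$, then $D_0\le Cm$.
\end{itemize}
\end{prop}

\begin{proof}
During a calibration $|v|\le C(1+D)$. By Proposition~\ref{prop:err}(i), $\sqrt{e\cdot p}$ grows at a rate of at most $C|v|$, and $\|\dot E\|=|e|$. This and Proposition~\ref{prop:fb}(i) give (i).

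For (ii), we may assume $m>0$, since otherwise $R=R_d$ on $\Per_j$ and $Z=0$. Let $\bar e=\sup_{\Per_j}|e|$. We have $\|E-I\|\le m$, and $|v|\le C(\bar D+m)$ outside the calibration. Let $\mathcal I\subset\Per_j$ be an interval of length $s$. By Proposition~\ref{prop:err}(i), $p$ varies on $\mathcal I$ by at most $C(s(\bar e+\bar D+m)+a_j)$. Also $|e-J^{-1}p|\le Cm\bar e$. Hence, for every $t\in\mathcal I$,
\begin{align*}
2m\ge\Big\|\int_{\mathcal I}\hat eE\Big\|\ge s|e(t)|-Cs\big(s(\bar e+\bar D+m)+a_j+m\bar e\big).
\end{align*}
It follows that
\begin{align*}
\bar e\le2m/s+C(s+m)\bar e+C(s\bar D+m+a_j).
\end{align*}
Choose $c_1$ with $Cc_1\le\frac14$, and take $s=\min\{c_1,\sqrt{m/\bar D}\}$, or $s=c_1$ if $\bar D=0$. This gives (ii).

In case (iii) there is no calibration, and $|v-E(\Delta-\bar\Delta(0))|\le Cm$. Integrating $\dot p$ over $\Per_0$ and using (ii) gives $(1-m)D_0\le C(m+\bar e)\le C(m+\sqrt{mD_0})$. Thus $D_0\le Cm$.
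\end{proof}

\begin{prop}[Main result]\label{prop:main}
Consider \eqref{eq:plant} with the feedback \eqref{eq:fb} and the rules (S1), (S2). There is a constant $C$, depending only on $J$, $\bar J(0)$, $B$ and $\gamma$, with the following property. For every $\rho>0$ there are $\epsilon_0>0$ and $C'$, depending also on $\rho$, such that whenever $z_0+D_0\le\rho$ and $\epsilon\le\epsilon_0$, the solution exists for all time and has finitely many calibrations. Moreover, there is $t^*\in[0,\infty]$ for which:
\begin{itemize}
\item[(i)] The estimate \eqref{eq:main} holds for all $t\ge0$. Its term with $D_0$ is absent if $t^*=\infty$.
\item[(ii)] $D(t)\le D_0+C'\epsilon^{2/7}$ for $t<t^*$, and $D(t)\le C'\epsilon^{2/7}$ for $t\ge t^*$.
\item[(iii)] If $\bar J(0)=J$, then for all $t\ge0$,
\begin{align*}
z(t)+D(t)\le C\big(z_0+|\Delta-\bar\Delta(0)|\big)\exp(-\gamma t)+C'\epsilon^{1/14}.
\end{align*}
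\end{itemize}
For exact data these statements hold for all initial conditions and all disturbances, with the same $C$, and $t^*=\infty$ only if $z\equiv0$.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the compact set of matrices in $\mathcal J$ within $\lambda_m(J)/2$ of $J$ or within $\lambda_m(\bar J(0))/2$ of $\bar J(0)$. We use Propositions~\ref{prop:fb} and~\ref{prop:per} with this set. Put $M=C_*(1+\rho)+B$, where $C_*$ is fixed at the end of Step~3. Take $K$ from Proposition~\ref{prop:cal}, and let
\begin{align*}
a_*=2K\epsilon^{2/7}\ge\epsilon,\qquad D_1=D_0+2a_*,\qquad \epsilon_1=(1+D_1)a_*^{1/4}\le C'\epsilon^{1/14}.
\end{align*}
We choose $\epsilon_0$ last, so $a_*$ is as small as needed. None of the constants $C,c_1,c_2,c_3$ below depends on $M$.

Call a calibration \textit{long} if its duration exceeds $a_*$. By Proposition~\ref{prop:cal}, a long calibration that starts with $Z+D\le C_*(1+\rho)$ returns an estimate within $a_*/2$ of $\theta$.

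\textit{Step 1: Before the first long calibration.} Let $j_1\ge1$ be the index of its period, with $j_1=\infty$ if there is none. By (F1), the earlier calibrations are finite in number, and their durations add up to at most $2a_*$. By (S1), until time $j_1$ the model stays within $2a_*$ of its initial value. So $\bar J\in\mathcal K$, $D\le D_1$ and $\sigma\le\Lambda\sqrt{a_*}$. By (S2) and (F2),
\begin{align}
\max\{m_j,a_j\}\le\Lambda\sqrt{a_*}\qquad\text{whenever }j+1<j_1.\label{eq:quiet}
\end{align}
If $j_1=\infty$, Proposition~\ref{prop:per}(ii) gives $Z\le C\epsilon_1$ for all time, and we take $t^*=\infty$. For exact data this means $z\equiv0$. In Steps 2 and 3 we assume $j_1<\infty$.

\textit{Step 2: Until a long calibration is accepted.} Let $n\ge j_1$ be the first index whose calibration is accepted or has duration one. It is finite by (S2). Put $t^*=n+a_n$. Let $A=a_{n-1}$ if $n>j_1$, and $A=0$ otherwise, so that $A<1$. The model does not change on $[j_1,t^*)$.

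For $j_1-1\le j\le n-2$, (F1) and (F2) give $\max\{m_j,a_j\}\le a_{j+1}\le\Lambda^{j+2-n}A$. Together with \eqref{eq:quiet}, this yields
\begin{align*}
\max\{m_j,a_j\}\le\Lambda^{j+2-n}A+\Lambda\sqrt{a_*}\qquad(0\le j\le n-2).
\end{align*}
Fix an integer $k\ge2$ with $\Lambda^{2-k}\le c_1/2$. For $j\le n-k$, Proposition~\ref{prop:per}(ii) applies. Since $\sqrt\Lambda\ge\exp(\gamma)$, it gives
\begin{align*}
\sup_{\Per_j}Z\le C\big((A+D_1)\exp(-\gamma(n-j))+\epsilon_1\big).
\end{align*}
At most $k$ periods remain up to $t^*$. They begin either at time zero, where $Z=z_0$, or at the end of $\Per_{n-k}$. In these periods $a_j\le A+a_*$ for $j<n$, and
\begin{align*}
a_n\le\Lambda(A+a_*)+\sup_{\Per_{n-1}}Z+\epsilon.
\end{align*}
Applying Proposition~\ref{prop:per}(i) at most $k$ times, we obtain for all $t\le t^*$
\begin{align}
Z(t)\le C\big(z_0\exp(-\gamma t)+(A+D_1)\exp(-\gamma(t^*-t))+\epsilon_1\big).\label{eq:ramp}
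\end{align}

We have not yet used the accuracy of any calibration. As $A<1$, \eqref{eq:ramp} shows that $Z+D\le C(1+\rho)$ before $t^*$. If $C_*$ exceeds this $C$, every long calibration so far returns an estimate within $a_*/2$ of $\theta$. In particular, the one in $\Per_n$ is accepted. If $n>j_1$, the one in $\Per_{n-1}$ was rejected, so
\begin{align*}
A<D_1+a_*/2\le D_1+A/2.
\end{align*}
Hence $A\le2D_1$ in all cases, and \eqref{eq:ramp} gives (i) up to time $t^*$.

\textit{Step 3: After acceptance.} All later calibrations are long. We argue by induction over them, assuming that those completed so far started with $Z+D\le C_*(1+\rho)$. Each of them then returns an estimate within $a_*/2$ of $\theta$. It is accepted, because the current model is also within $a_*/2$ of $\theta$. Thus $D\le a_*/2$ from $t^*$ on. For small $a_*$ this implies $\bar J\in\mathcal K$ and $J_-I\le J\le J_+I$, so Proposition~\ref{prop:fb}(ii) applies between calibrations.

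Let $Z^*=\sup_{[n,t^*]}Z$. A later calibration in $\Per_j$ has duration $a_j\le m_{j-1}\le\sup_{\Per_{j-1}}Z+\epsilon$. By Propositions~\ref{prop:fb}(ii) and~\ref{prop:per}(i), each one multiplies the exponential bound by at most a constant. That is, from time $n$ until the start of the $(i+1)$-th later calibration,
\begin{align}
Z(t)\le C^{i+1}\big(Z^*\exp(-\gamma(t-t^*))+a_*\big).\label{eq:after}
\end{align}

It remains to bound $i$. Suppose first that $a_n\le c_1/2$. Acceptance in $\Per_n$ implies $D(n)\le a_n+a_*/2\le2a_n$. The model moved by at most $a_{n-1}\le a_n$ in $\Per_{n-1}$, so $D\le3a_n$ on that period. By (F2), $m_{n-1}+\epsilon\le2a_n\le c_1$. Parts (ii) and (i) of Proposition~\ref{prop:per} now give $Z^*\le Ca_n$. By \eqref{eq:after} with $i=0$, we have $m_j\le Ca_n$ for every $j\ge n$ before the next calibration.

Choose $c_2\le c_1/2$ with $C\sqrt{c_2}\le\Lambda$. If $a_n\le c_2$, then $m_j\le\Lambda\sqrt{a_n}=\sigma$, so there is no next calibration. If $a_n>c_2$, then by (F1) at most $1+\log_2(1/c_2)$ more calibrations occur, since an accepted one of duration one is the last. In both cases $i\le C$.

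By \eqref{eq:ramp}, $Z^*\le C(z_0\exp(-\gamma t^*)+D_1+\epsilon_1)$. Therefore \eqref{eq:after} gives $Z+D\le C(1+\rho)$, with $C$ independent of $M$. We fix $C_*$ larger than this constant and the one in Step~2, which closes the induction. Now \eqref{eq:after} gives (i) for $t\ge t^*$. The bounds on $D$ in Steps 1--3 give (ii).

\textit{Step 4: Known inertia.} Let $\bar J(0)=J$. By Proposition~\ref{prop:per}(iii), there is $c_3\in(0,1]$ with $m_0+\epsilon\ge c_3\min\{1,D_0\}$. Hence
\begin{align*}
a_1=\min\{1,m_0\}\ge c_3\min\{1,D_0\}-\epsilon.
\end{align*}
If $c_3\min\{1,D_0\}\le2a_*$, then $D_0\le Ca_*$, and (iii) follows from (i) and (ii). Otherwise $j_1=1$, $a_1\ge\frac12c_3\min\{1,D_0\}$ and $D_1\le3D_0$. If $n>1$, then
\begin{align*}
\Lambda^{n-2}a_1\le A\le\min\{1,2D_1\}\le6\min\{1,D_0\}.
\end{align*}
So $t^*\le C$, and (iii) again follows from (i) and (ii).
\end{proof}

Part (iii) is the estimate of~\cite[Proposition 5]{Lee}, now without a gyro or a disturbance bound, and with a prescribed rate and a noise margin. Part (i) needs no knowledge of the inertia either. For exact data it bounds both $\sup_tz$ and $\int_0^\infty z$ by $C(z_0+D_0)$. Unlike~\cite{SHLSY}, it assumes nothing about excitation. The price is a more complex controller, which applies torque pulses and solves a minimization problem in twelve variables after each calibration.

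The bound $B$ is used by the controller only to meet the rate $\gamma$. If the desired trajectory is bounded by a larger constant, Proposition~\ref{prop:fb} gives a smaller positive rate, and the proof above applies with that rate.

\section{Necessity of the Delayed Transient}\label{sec:Nec}

We now determine when \eqref{eq:main} can be strengthened to \eqref{eq:ideal}. For exact data it can, if the controller examines the error more and more often.

\begin{prop}\label{prop:exact}
There is a controller, using the same information as above, that satisfies \eqref{eq:ideal} for exact data, for every $\theta\in\mathcal J\times\R^3$ and every initial condition. The constant $C$ depends only on $J$, $\bar J(0)$, $B$ and $\gamma$.
\end{prop}

\begin{proof}
Use the periods $[t_j,t_{j+1})$, where $t_0=0$ and $t_{j+1}=t_j+\exp(-\gamma t_j)$, so that $t_j\to\infty$. Apply \eqref{eq:fb} until the end of the first period with $m_j>0$. Then calibrate once, for the duration $a=\min\{m_j,\exp(-\gamma t_j)\}$, adopt the estimate, and restart the feedback.

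If no such period exists, $z\equiv0$. Otherwise $Z=0$ before $t_j$, and $Z(t_j)=0$ unless $j=0$. By Proposition~\ref{prop:fb}(i), $Z\le C(z_0+D_0)\exp(-\gamma t_j)$ on that period. The quantity $a(1+D_0)\le m_j+D_0\exp(-\gamma t_j)$ obeys a bound of the same form. By Proposition~\ref{prop:per}(i), so does $Z$ during the calibration, which ends by time $t_j+2$. The new model is exact by Proposition~\ref{prop:cal}, and Proposition~\ref{prop:fb}(ii) completes the proof.
\end{proof}

No controller with this property is robust, and this remains true for any uniform rate of decay. Call a controller \textit{causal} if it assigns to each desired trajectory and each continuous measurement a locally integrable torque, whose restriction to $[0,t]$ depends only on $R_d$ and on $Y|_{[0,t]}$. It may be discontinuous and time-varying, have unlimited memory, and know all of $R_d$ in advance. We assume that, for exact data, its closed loops have a unique solution on every interval $[0,t]$.

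Fix a smooth function $\varphi$ that vanishes on $(-\infty,0]$, such that $\dot\varphi$ is positive and nondecreasing on $(0,\infty)$ and $\dot\varphi,\ddot\varphi\le B$. Consider the desired trajectories and bodies
\begin{align*}
R_d(t)=\exp\big(\varphi(t-\tau)\hat b_1\big),\quad\tau\ge0,\qquad\qquad J=\mu I,\quad\Delta=0,\quad\mu\ge1.
\end{align*}
Each body starts at rest at $R=I$, so $z_0=0$. For the initial model $(I,0)$, we have $D_0=\mu-1$.

\begin{prop}\label{prop:imp}
Suppose that a causal controller satisfies, for exact data,
\begin{align}
z(t)\le(\mu-1)\beta_\mu(t)\qquad\text{for all }\mu\ge1,\ \tau\ge0,\ t\ge0,\label{eq:beta}
\end{align}
where $\beta_\mu(t)\to0$ as $t\to\infty$ for each $\mu$. Then for every $\epsilon>0$ and $H>0$ there are a time $\tau$ and a measurement noise of level at most $\epsilon$, with $d=0$, for which a closed-loop solution with $J=I$ reaches $|e_\Omega|\ge H$.
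\end{prop}

\begin{proof}
For $\mu=1$, \eqref{eq:beta} gives $z\equiv0$. So the controller responds to $Y=I$ on $[0,\tau]$ with zero torque. By uniqueness, every body $\mu I$ stays at rest on $[0,\tau]$.

Choose $s>0$ with $s(H+2B+3)\le\epsilon$, and set $\mu=(H+B+1)/\dot\varphi(s)>1$. Let $(R_2,\Omega_2)$ and $u$ be the closed-loop motion and torque of the body $\mu I$ for exact data. By \eqref{eq:beta}, we can choose $\tau$ so large that
\begin{align*}
|\Omega_2(t)-\dot\varphi(t-\tau)b_1|\le(1+B)z(t)\le1/\mu\qquad(t\ge\tau).
\end{align*}
Apply the same torque $u$ to the body $J=I$, and call its motion $(R_1,\Omega_1)$. Both bodies are isotropic, so $\dot\Omega_1=u=\mu\dot\Omega_2$ and $\Omega_1=\mu\Omega_2$. On $[\tau,\tau+s]$ we therefore have $|\Omega_1|\le H+B+2$ and $|\Omega_2|\le B+1$. It follows that $\|R_1-R_2\|\le\epsilon$ on $[0,\tau+s]$.

Take the noise $\tilde R=R_1^TR_2$ on this interval, and keep it constant afterwards. The measurement of $R_1$ is then $R_2$, to which the controller responds with $u$. So $(R_1,\Omega_1)$ is a closed-loop solution on $[0,\tau+s]$. Finally, $|\Omega_1(\tau+s)|\ge H+B$, which gives $|e_\Omega(\tau+s)|\ge H$.
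\end{proof}

The idea of disguising one admissible motion as a noisy measurement of another comes from the lower bounds for exact differentiators~\cite{Lev,SH}. Here it is used in closed loop, with the inertia as the unbounded quantity. In the same situation, the controller of Proposition~\ref{prop:main} keeps $z\le C'\epsilon^{1/14}$ for all small $\epsilon$. Hence the one delayed transient in \eqref{eq:main} is the least number that any robust controller can guarantee.

\section{Conclusions}

Exponential attitude tracking at a prescribed rate is possible for every rigid body and every initial condition, from attitude measurements alone and without bounds on the inertia or the fixed disturbance. With a known inertia, the usual global exponential estimate holds and is robust to noise. With an unknown inertia, that estimate and robustness can each be achieved but not together, and allowing one delayed transient reconciles them.

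The results are analytical, the constants are very conservative, and no simulations are reported. The noise exponent $1/14$ is not claimed to be optimal, and the admissible noise level in Proposition~\ref{prop:main} depends on the size of the initial error. Improving these two points, and replacing the global minimization by an explicit computation, remain open.

\appendix[Proof of Proposition~\ref{prop:err}]

The desired kinematics give $\dot E=E\hat e_\Omega=\hat eE$. Let $y=R^T\omega_d$, so that $\Omega=e_\Omega+y$ and $\dot y=-e_\Omega\times y+R^T\dot\omega_d$. Substituting into \eqref{eq:plant},
\begin{align*}
J\dot e_\Omega=-e_\Omega\times Je_\Omega-e_\Omega\times Jy-y\times Je_\Omega+J(e_\Omega\times y)+E^Tv.
\end{align*}
In the inner product with $e_\Omega$, the first two terms on the right vanish and the next two cancel. This gives the energy identity in (i). Moreover,
\begin{align*}
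\dot p=E(e_\Omega\times Je_\Omega+J\dot e_\Omega)=v+E\big(J(e_\Omega\times y)-e_\Omega\times Jy-y\times Je_\Omega\big),
\end{align*}
which gives the bound on $|\dot p-v|$.

If $E$ is a rotation through the angle $\vartheta\in[0,\pi]$, then $|r|=2\sin(\vartheta/2)=\|E-I\|$. The quaternion kinematics for $\dot E=\hat eE$ are
\begin{align*}
\dot q=-\tfrac14r\cdot e,\qquad \dot r=qe+\tfrac12e\times r.
\end{align*}
Hence $\dot\Psi=r\cdot e$ and $|\dot r|^2\le(q^2+\frac14|r|^2)|e|^2=|e|^2$. The identity $|r|^2=(1+q)\Psi$ completes (ii).

For $X=EQ^T$, we have $\dot X-\dot X^T=\hat eX+X^T\hat e=((\tr[X]I-X)e)^\wedge$, so $\dot x=Te$. Now let $\vartheta$ be the rotation angle of $X$. The matrix $T$ is normal, with eigenvalues $\cos\vartheta$ and $\frac12(1+\exp(\pm\mathrm i\vartheta))$. Thus $\|T\|\le1$. Since $\|E-Q\|=2\sin(\vartheta/2)$,
\begin{align*}
\|T-I\|=\tfrac12\max\big\{\|E-Q\|^2,\ \|E-Q\|\big\},
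\end{align*}
and (iii) follows.

\end{document}
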